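# Optimal generation of atomic entangled states using linear optics

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the largest probability with which lossy scattering of light can herald any given entangled state of $n$ distant atoms from a product state. One photon and linear optics attain it. No protocol heralded on the survival of its photons does better, whatever number of photons and passes, feedback or local control it uses. We also find the optimal purification-like generation of a Bell state from a mixture of two Bell states, for atoms that are not driven during the probing.

---

Entanglement between distant atoms is a basic resource for teleportation, quantum repeaters and distributed quantum computation. It is usually created by letting the atoms interact with light and waiting for a detector to fire [1]. Since photons are easily lost, the probability of this herald is the main figure of merit of a generation scheme.

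Cao and Yang [2] placed one absorbing atom in each arm of a Mach-Zehnder interferometer. They obtained a Bell state with probability $1/8$ from a product state, and with probability $F/4$ from a mixed state of fidelity $F$. With lossless optics, the quantum Zeno effect helps: Gilchrist, White and Munro used it for Bell, W and GHZ states [3], and Azuma showed that the Bell-state probability can approach one [4].

Loss is treated in the schemes based on reflection from a cavity [5–8]. If the two atomic states reflect with amplitudes $\pm r$, a Mach-Zehnder interferometer gives a Bell state with probability $r^2$. Liu and Plenio recently proposed recycling the photon many times [8]. Zheng, Sharma and Borregaard [9] and Propp et al. [10] spread one photon over many time bins to address a whole register of qubits.

The closest upper bounds concern a single scatterer. Mitchison and Massar bounded the absorption-free discrimination of two transparencies [11]. Nadarloo and Gholami Ahangaran extended this to many photons in passive optics, and found the best heralded phase flip of one emitter [12]. To our knowledge, the best probability for a general entangled state of several such atoms has not been determined. Nor has it been shown that multi-pass or adaptive protocols cannot beat $r^2$ for a Bell state.

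In this paper we answer both questions with one formula, Eq. (5), valid for every target state and every level of loss. Our interferometer is of the type used in [9, 10]. What is new is the optimal way to set it for each target, and the proof that nothing else does better. We then treat the mixed states of [2], where three extra mirrors turn the initial entanglement into a probability above $r^2$.

We begin with the atoms. Each stores a qubit in two long-lived states $|m_\pm\rangle$, and we write $Z|m_\pm\rangle=\pm|m_\pm\rangle$. An atom together with its optical link is called a node. A photon that passes through a node and survives applies the operator

$$T=t_+|m_+\rangle\langle m_+|+t_-|m_-\rangle\langle m_-|,\qquad |t_\pm|<1,\quad t_+\ne t_- . \tag{1}$$

Both atomic scattering and link loss are included in $t_\pm$. The node is linear, so $q$ surviving photons apply $T^q$. Only one number $r\in(0,1)$ will matter, defined by

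$$\frac{2r}{1+r^2}=d,\qquad d=\left|\frac{t_+-t_-}{1-\bar t_-t_+}\right| . \tag{2}$$

The absorbing atom of [2], in an arm of transmission $\eta$, has $t_+=0$ and $t_-=\sqrt\eta$. Hence

$$r^2=\frac{1-\sqrt{1-\eta}}{1+\sqrt{1-\eta}} . \tag{3}$$

For an atom in a resonant one-sided cavity of internal cooperativity $C$, the known value is $r=(\sqrt{1+2C}-1)/(\sqrt{1+2C}+1)$ [6, 12].

The first step is to balance each node. This idea is known from microwave switches [13] and from resonator versions of interaction-free measurement [14]; see also [12]. The map $z\mapsto(z-t_-)/(1-\bar t_-z)$, followed by a rotation, sends $(t_+,t_-)$ to $(d,0)$. By Eq. (2), the map $z\mapsto(z-r)/(1-rz)$ sends $(d,0)$ to $(r,-r)$. Their composition is an automorphism of the unit disc, so for some $|a|<1$ and $\varphi$,

$$B(z)=e^{i\varphi}\frac{z-a}{1-\bar az},\qquad B(T)=rZ . \tag{4}$$

To realize $B$, put the node in a ring closed by a beam splitter with matrix $\begin{pmatrix}-a&\tau\\ \tau&\bar a\end{pmatrix}$, where $\tau^2=1-|a|^2$. Summing the round trips gives $-a+\tau^2T/(1-\bar aT)$, and a phase plate completes Eq. (4). For the atom of [2], this takes one mirror of reflectivity $r^2$.

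The ring assumes a monochromatic photon, but finitely many passes suffice to approach it. Write $B(z)=\sum_l b_lz^l$. Send an equal superposition of $M$ time bins spaced by one round trip, and keep the same superposition at the output. The two amplitudes are then

$$\beta_\pm=\sum_{l<M}(1-l/M)\,b_l\,t_\pm^l\longrightarrow\pm r .$$

Let $c=(\beta_++\beta_-)/2$. Interference with a bypass carrying a fraction $|c|/(1+|c|)$ of the power replaces $\beta_\pm$ by $(\beta_\pm-c)/(1+|c|)$. Up to a phase, the result is exactly $r_MZ$, with $r_M\to r$.

Next we describe the generation scheme for $n$ nodes, which may have different parameters $r_j$. For a normalized target state $\psi$, define

$$\Gamma(\psi)=\min_{u_1,\dots,u_n}\langle\psi|\,W_1(u_1)\otimes\cdots\otimes W_n(u_n)\,|\psi\rangle,\qquad W_j(u)=|u\rangle\langle u|+r_j^{-2}\big(1-|u\rangle\langle u|\big), \tag{5}$$

where each $u_j$ is a unit vector of atom $j$.

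Let $|0\rangle=(|m_+\rangle+|m_-\rangle)/\sqrt2$ and $|1\rangle=Z|0\rangle$. Since the atoms can be rotated locally at the end, we may suppose that the minimum occurs at $u_j=|0\rangle$ for all $j$. Write $\psi=\sum_xc_x|x\rangle$ with $x\in\{0,1\}^n$, and put $r^x=\prod_jr_j^{x_j}$. Then $\Gamma=\sum_x|c_x/r^x|^2$.

Prepare every atom in $|0\rangle$. Split one photon among paths labelled by $x$, with the normalized amplitudes $c_x/(r^x\sqrt\Gamma)$. Path $x$ visits exactly those balanced nodes with $x_j=1$, and paths that share a node use different time slots. Finally, recombine the paths in a Hadamard network of 50:50 beam splitters, with outputs $k\in\{0,1\}^n$. The surviving part of the state evolves as

$$\frac1{\sqrt\Gamma}\sum_x\frac{c_x}{r^x}|x\rangle_{\rm ph}|0\cdots0\rangle\;\to\;\frac1{\sqrt\Gamma}\sum_xc_x|x\rangle_{\rm ph}|x\rangle\;\to\;\frac1{\sqrt{2^n\Gamma}}\sum_k|k\rangle_{\rm ph}\sum_x(-1)^{k\cdot x}c_x|x\rangle . \tag{6}$$

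If detector $k$ fires, we apply $|1\rangle\to-|1\rangle$ to each atom with $k_j=1$. Every click therefore yields $\psi$ exactly, and the total probability is $1/\Gamma(\psi)$. With $r_M$ in place of $r$, the state is still exact and the probability tends to the same value.

We now compare this scheme with a much larger class. In a *protocol*, a central station holds the light and any quantum memory, and each node may hold ancillas. The station and the $n$ nodes start in a product state. There follows a finite sequence of steps, each of which may depend on all earlier measurement results:

1. any quantum operation or measurement at the station;
2. any quantum operation or measurement on one atom and its ancillas;
3. a pass of one optical mode, in any state, from the station through a node and back.

An attempt in which a photon is lost counts as a failure. This is automatic when a single photon must be detected. The class contains Zeno schemes, nonlinear optics, entangled probes and pulses applied to the atoms between passes. It also covers the opposite circular polarization in [2], which merely exchanges $t_+$ and $t_-$.

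**Theorem 1.** *The supremum, over all protocols, of the probability of heralding $\psi$ is*

$$P(\psi)=1/\Gamma(\psi). \tag{7}$$

*For a mixed target $\sigma$ the same holds with $\Gamma(\sigma)=\min\sum_kp_k\Gamma(\psi_k)$, taken over all decompositions $\sigma=\sum_kp_k|\psi_k\rangle\langle\psi_k|$.*

The proof shows that $\Gamma$ is an entanglement monotone in the sense of Vidal [15], and that lossy passes cannot increase it either. The exponential weight resembles the multiplicative adversary method of query complexity [16]. We need the following form of the Schwarz–Pick identity.

**Lemma.** *If a Hermitian operator $\Omega$ satisfies $r^2Z\Omega Z\le\Omega$, then $(T^q)^\dagger\Omega T^q\le\Omega$ for all $q\geq0$. Here $\Omega$ may also act on other systems.*

*Proof.* Put $A=rZ$. Inverting Eq. (4) gives $T=e^{i\theta}(A-b)G$, with $G=(1-\bar bA)^{-1}$ and some $|b|<1$. On expanding the products below, the terms linear in $A$ cancel:

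$$\begin{aligned}\Omega-T^\dagger\Omega T&=G^\dagger\big[(1-\bar bA)^\dagger\Omega(1-\bar bA)-(A-b)^\dagger\Omega(A-b)\big]G\\&=(1-|b|^2)\,G^\dagger(\Omega-A^\dagger\Omega A)\,G\;\ge\;0 .\end{aligned}$$

Iteration gives the claim for every $q$. ∎

*Proof of Theorem 1.* Split every operation into its Kraus operators. Each history without loss then carries an unnormalized vector $\Psi$ of the station, atoms and ancillas, and $\|\Psi\|^2$ is its probability. Define $\Gamma(\Psi)$ by Eq. (5), with the identity on the station and with $u_j$ ranging over unit vectors of atom $j$ together with its ancillas. Thus $\Gamma(\lambda\Psi)=|\lambda|^2\Gamma(\Psi)$, and initially $\Gamma=1$.

We claim that each step, taking $\Psi$ to branches $\Psi_k$, satisfies

$$\sum_k\Gamma(\Psi_k)\le\Gamma(\Psi). \tag{8}$$

Fix any $u_1,\dots,u_n$ and let $W=\bigotimes_jW_j(u_j)$. It suffices to find vectors for each branch such that the total weight is at most $\langle\Psi|W|\Psi\rangle$.

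In a step of type 1, the Kraus operators commute with $W$. Keeping the same vectors in every branch leaves the total weight unchanged.

In a step of type 2, let $M_k$ be the Kraus operators at node $j$. In branch $k$, replace $u_j$ by a unit vector $v_k$ parallel to $M_ku_j$, chosen arbitrarily if $M_ku_j=0$. The operator

$$D=\sum_kM_k^\dagger\big(1-|v_k\rangle\langle v_k|\big)M_k$$

satisfies $0\le D\le1$ and $Du_j=0$. Hence $D\le1-|u_j\rangle\langle u_j|$, and

$$\sum_kM_k^\dagger W_j(v_k)M_k=1+(r_j^{-2}-1)D\le W_j(u_j).$$

Tensoring with the other factors of $W$, which are positive, preserves this inequality.

In a step of type 3, the operator for no loss is $K=\sum_q\Pi_q\otimes T_j^q$, where $\Pi_q$ projects on $q$ photons in the mode sent. Since $1\le W_j\le r_j^{-2}$, we have

$$r_j^2Z_jW_jZ_j\le1\le W_j .$$

The Lemma then gives $K^\dagger WK\le W$. This proves Eq. (8).

At the end, discard the station and the ancillas by measuring them in orthonormal bases. These are again steps of types 1 and 2. The accepted histories now carry atomic states $\psi_k$ with probabilities $P_k$, and Eq. (8) gives

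$$\sum_kP_k\,\Gamma(\psi_k)\le1 .$$

If the heralded state is $\sigma$ and $P=\sum_kP_k$, the pairs $(P_k/P,\psi_k)$ decompose $\sigma$. Hence $P\,\Gamma(\sigma)\le1$, which includes the pure case.

Equation (6) attains this bound for pure targets. For a mixed target, take an optimal decomposition and run the scheme for $\psi_k$ with probability $p_k\Gamma(\psi_k)/\Gamma(\sigma)$. The heralded output is $\sigma$, with probability $1/\Gamma(\sigma)$. ∎

The minimum in Eq. (5) can be found explicitly for the usual targets. Take identical nodes and write $R=r^2$. Then

$$\Gamma=\min\langle R^{-N}\rangle,\qquad N=\sum_j\big(1-|u_j\rangle\langle u_j|\big).$$

Let $\Lambda$ be the sum, over the atoms, of the smaller eigenvalue of each one-atom density matrix. Then $\langle N\rangle\ge\Lambda$ for every choice of the $u_j$. Let $h(y)$ be the piecewise linear function equal to $R^{-y}$ at the integers. It is convex and increasing, and $N$ has integer eigenvalues, so Jensen's inequality gives $\Gamma\ge h(\Lambda)$. On the other hand, averaging Eq. (5) over the choices $u_j\in\{|0\rangle,|1\rangle\}$ bounds the minimum from above. Together,

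$$\Big(\frac{2R}{1+R}\Big)^n\le P(\psi)\le\frac1{h(\Lambda)} . \tag{9}$$

A Dicke state with $k\le n/2$ excitations has $\Lambda=k$, and $N=k$ in its natural basis. It therefore attains the upper bound. A GHZ state has $\Lambda=n/2$. After flipping $\lfloor n/2\rfloor$ atoms, its two components have $N=\lfloor n/2\rfloor$ and $N=\lceil n/2\rceil$, so it attains the bound too. The results are collected in Table 1.

| Target | Optimal probability | Occupied paths | Atoms of [2], $\eta=0.96$ |
|---|---|---|---|
| Bell | $R$ | $2$ | $2/3$ |
| W, any $n$ | $R$ | $n$ | $2/3$ |
| Dicke, $k\le n/2$ | $R^k$ | $\binom nk$ | $(2/3)^k$ |
| GHZ, $n$ even | $R^{n/2}$ | $2$ | $(2/3)^{n/2}$ |
| GHZ, $n$ odd | $2R^{(n+1)/2}/(1+R)$ | $2$ | $\frac45(2/3)^{(n-1)/2}$ |
| Any state | at least $[2R/(1+R)]^n$ | at most $2^n$ | at least $(4/5)^n$ |

**Table 1.** Optimal heralding probabilities for identical nodes.

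For a Bell state, the scheme is the interferometer of [2] with one mirror added around each atom, and both detectors herald success. At $\eta=0.96$ the probability rises from $\eta/8=0.12$ to $2/3$. Theorem 1 shows that no further recycling can raise it.

For a GHZ state, one photon visiting all nodes in series succeeds with probability $R^n$, or $2R^n/(1+R^n)$ if its bypass is weighted optimally. The optimum has half this exponent. A W state costs no more than a Bell state, however many atoms it contains. As $\eta\to1$, Eq. (9) gives $P\to1$ for every target.

The Bell limit does not depend on demanding perfect fidelity. A two-atom state with coefficient matrix $Q$ has concurrence $\mathcal C=2|\det Q|$ [17]. Any $2\times2$ matrix $Y$ satisfies $\operatorname{Tr}Y^\dagger Y\ge2|\det Y|$. Taking $Y=W_1^{1/2}Q\,(W_2^{1/2})^{\mathsf T}$ gives $\Gamma\ge\mathcal C/R$. Averaging over decompositions, every heralded state, pure or mixed, obeys

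$$P\,\mathcal C\le R . \tag{10}$$

This trade-off is tight for $R\le P\le(1+R^2)/2$. To see this, apply ${\rm diag}(1,r)\otimes{\rm diag}(1,r)$ to the maximally entangled state

$$\big[\cos\alpha\,(|01\rangle+|10\rangle)+\sin\alpha\,(|00\rangle-|11\rangle)\big]/\sqrt2 .$$

The resulting vector has squared norm $p=R\cos^2\alpha+\frac12(1+R^2)\sin^2\alpha$. After normalization its concurrence is $R/p$, and Eq. (6) prepares it with probability $p$.

We turn to generation from mixed states, again for two identical nodes. Following [2], the atoms start in

$$\rho_F=F|\Psi^+\rangle\langle\Psi^+|+(1-F)|\Phi^+\rangle\langle\Phi^+|,\qquad \tfrac12\le F<1, \tag{11}$$

where $\Psi^\pm=(|m_+m_-\rangle\pm|m_-m_+\rangle)/\sqrt2$ and $\Phi^\pm=(|m_+m_+\rangle\pm|m_-m_-\rangle)/\sqrt2$. We call the $\Phi$ states even and the $\Psi$ states odd. The aim is to herald a pure Bell state.

With balanced nodes in its arms, the Mach-Zehnder interferometer sends the photon to one output for even states and to the other for odd states. In both cases it applies $rZ_1$, so it already succeeds with probability $R$.

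To do better, we add three lossless mirrors. The input mirror is the beam splitter used below Eq. (4), with $a=\xi$ and $0\le\xi\le R$. The mirror at the even output has reflection amplitude $\xi/R$, and that at the odd output has $-\xi$. A detector stands behind each output mirror, and a third collects the light returned from the input mirror. The nodes act alike in both directions, with circulators if necessary.

Light reflected at either output crosses the interferometer again and returns to the input mirror. Since $Z_1^2=1$, the round-trip amplitude is a number: $z=\xi$ for even states and $z=-R\xi$ for odd states. The amplitude entering the interferometer is $\sqrt{1-\xi^2}/(1-\xi z)$, and the returned amplitude is $(z-\xi)/(1-\xi z)$. The latter vanishes for even states. The outcomes are given in Table 2.

| Input | Detector | Final state | Probability for this input |
|---|---|---|---|
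| $\Phi^+$ | even output | $\Phi^-$ | $(R-\xi^2/R)/(1-\xi^2)$ |
| $\Psi^+$ | odd output | $\Psi^-$ | $R(1-\xi^2)^2/(1+R\xi^2)^2$ |
| $\Psi^+$ | returned light | $\Psi^+$ | $\xi^2(1+R)^2/(1+R\xi^2)^2$ |

**Table 2.** Every click of the three-mirror interferometer heralds a known Bell state.

As before, long pulses and a weak bypass that cancels the even returned amplitude give finite-pass versions with exactly pure outputs.

Put $y=(1+R\xi^2)/(1-\xi^2)$, which runs from $1$ to $y_1=(1-R+R^2)/(1-R)$. Adding the entries of Table 2 with their weights gives

$$P=F\Big[1-\frac{1-R}{y}\Big]+(1-F)\Big[R-\frac{(1-R)(y-1)}{R}\Big]. \tag{12}$$

This is concave in $y$ and stationary at $y_F=\sqrt{RF/(1-F)}$. Its maximum on $[1,y_1]$ is

$$P(F)=\begin{cases}R,&y_F\le1,\\[3pt] R+(1-R)\Big(\sqrt F-\sqrt{(1-F)/R}\Big)^2,&1\le y_F\le y_1,\\[3pt] FR/(1-R+R^2),&y_F\ge y_1 .\end{cases} \tag{13}$$

**Theorem 2.** *Consider protocols that start from $\rho_F$, use steps of types 1 and 3, and end with local unitary corrections. The supremum of their probability of heralding a pure Bell state is given by Eq. (13).*

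*Proof.* Only the upper bound remains. After the station is measured completely, each history without loss applies to the atoms an operator $f_k$ that is diagonal in the $m_\pm$ basis. The vectors $f_k\Phi^+$ and $f_k\Psi^+$ are orthogonal. For an accepted history the output is pure, so one of them vanishes.

Suppose that $\Omega\ge0$ has the following two properties:

(a) $RZ_j\Omega Z_j\le\Omega$ for $j=1,2$;

(b) its expectation is at least $1-F$ in every even state and at least $F$ in every odd state.

Apply the same protocol to the unnormalized vector $\chi=\Phi^++\Psi^+$. By (a) and the Lemma, no step increases the expectation of $\Omega$ summed over histories. For accepted $k$, the vector $f_k\chi$ is either the even vector $f_k\Phi^+$ or the odd vector $f_k\Psi^+$. Property (b) therefore gives

$$P\le\sum_{k\ \rm accepted}\langle\chi|f_k^\dagger\Omega f_k|\chi\rangle\le\langle\chi|\Omega|\chi\rangle . \tag{14}$$

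Choose $\Omega=\Omega_+\oplus\Omega_-$, with blocks acting on $(\Phi^+,\Psi^+)$ and $(\Phi^-,\Psi^-)$ respectively:

$$\Omega_-={\rm diag}(w,F),\qquad \Omega_+=R\,\Omega_-+vv^{\mathsf T},\qquad v=\big(g,\,-\sqrt{(1-R)F}\big)^{\mathsf T},$$

where $w>0$ and $g\ge0$.

Conjugation by $Z_1$ exchanges the two blocks. Conjugation by $Z_2$ also changes the sign of the off-diagonal entries. Hence $\Omega-RZ_j\Omega Z_j$ has the blocks $vv^{\mathsf T}$ and $(1-R^2)\Omega_--R\,v'v'^{\mathsf T}$, where $v'$ equals $v$ up to the sign of one entry. The first block is positive semidefinite. The second is so exactly when $R(g^2/w+1-R)\le1-R^2$.

The compression of $\Omega$ to the odd states is $F$ times the identity. Its compression to the even states is ${\rm diag}(Rw+g^2,w)$. Thus (a) and (b) hold provided that

$$g^2\le(1-R)w/R,\qquad w\ge1-F,\qquad Rw+g^2\ge1-F, \tag{15}$$

and Eq. (14) becomes

$$P\le R(w+F)+\big(g-\sqrt{(1-R)F}\big)^2 . \tag{16}$$

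If $y_F\le1$, take $w=1-F$ and $g^2=(1-R)F$. The first condition in Eq. (15) is $y_F\le1$, and the third follows from $F\ge1/2$. Equation (16) gives $P\le R$.

Otherwise take $g^2=(1-R)w/R$. Then $Rw+g^2=w+w(1-R)^2/R\ge w$, so Eq. (15) requires only $w\ge1-F$. The choice $w=1-F$ gives the second line of Eq. (13).

If $y_F\ge y_1$, we may instead take $w=RF/y_1^2\ge1-F$. Using $1-R+R^2=(1-R)y_1$, the right side of Eq. (16) becomes $F[1-(1-R)/y_1]$. This is the third line of Eq. (13). ∎

For example, take $\eta=0.96$ and $F=0.9$. The scheme of [2] gives $\eta F/4=0.216$, generation from a product state gives at most $2/3$, and Eq. (13) gives $27/35\approx0.77$. As $F\to1$, the failure probability tends to $(1-R)^2/(1-R+R^2)$. For small loss this is about $4(1-\eta)$, compared with $1-R\approx2\sqrt{1-\eta}$ for a product state. We have not determined whether driving the atoms between passes can improve Eq. (13).

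Finally, we consider imperfections of the scheme in Eq. (6). Source and detector inefficiency, and loss common to all paths, only multiply the success probability. Suppose that each balanced node differs from $r_jZ_j$ by at most $\delta r_j$ in operator norm, and that no path visits more than $m$ nodes. The paths are orthogonal, so the surviving vector changes by a relative amount at most $\epsilon=(1+\delta)^m-1$. For $\epsilon<1$, the fidelity averaged over clicks is then at least $1-\epsilon^2$. For a W state $m=1$, whatever the number of atoms.

The results have two limits of scope. A generic target needs $2^n$ paths or time slots, although a W state needs only $n$ and a GHZ state two. The upper bounds apply to separate, passively scattering nodes and to attempts in which no photon is lost. They do not cover driven photon emission, atoms sharing one cavity, or protocols that repair a lost photon and continue.

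In conclusion, the best probability of heralding an atomic state $\psi$ by lossy scattering is exactly $1/\Gamma(\psi)$. One photon and linear optics reach it, and additional photons, passes, feedback and local control bring no gain. For the mixed states of Eq. (11) and undriven atoms, a Mach-Zehnder interferometer with balanced nodes and three further mirrors is optimal.
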